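\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Burau images and the Haagerup property]{The Haagerup property for Burau images of Artin groups and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F36, 20F65, 22D55}
\keywords{Haagerup property, two-dimensional Artin group, braid group, Burau representation, Mahler measure}

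\begin{abstract}
We show that the unitary group of a Hermitian form over a ring of Laurent polynomials has the Haagerup property, provided that the form has real rank at most one on the unit torus and is definite at one point of it. This gives proper affine isometric actions on Hilbert spaces for the Burau images of all Artin groups defined by complete graphs with equal labels, and for the Burau and Gassner images of the braid and pure braid groups on four strands.

As an application, if the four-strand Gassner representation is faithful, in particular if the four-strand Burau representation is faithful, then the Haagerup property holds for the Artin groups of types $(3,3,3)$ and $(2,4,4)$, for the braid group $B_4$, and for $\Aut(F_2)$. The results on images are unconditional. We do not prove faithfulness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Overview}
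A finite simple graph $\Gamma$, with an integer $m_{ab}\ge 2$ on each edge $ab$, defines an \emph{Artin group} $A_\Gamma$. Its generators are the vertices, and each edge imposes the relation $aba\cdots=bab\cdots$, with $m_{ab}$ letters on both sides. When $\Gamma$ is a triangle with labels $p,q,r$ we write $A(p,q,r)$.

Huang and Osajda \cite{HO} studied two-dimensional Artin groups under the expectation that every Artin group is non-positively curved in some sense. Their basic example is the complete graph with all labels $3$. The CAT(0) form of the expectation is false in general \cite{OAI}. Here we consider an analytic form of it. A countable group has the \emph{Haagerup property} if it acts metrically properly by affine isometries on a Hilbert space. Such groups satisfy the Baum--Connes conjecture with coefficients \cite{HK}.

To our knowledge, the Haagerup property is not known even for $A(3,3,3)$. For this group the question is equivalent to the same question for the braid group $B_4$, and for $\Aut(F_2)$; see \cite{BP,Ha2} for discussions.

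We construct an action of $B_4$ on a Hilbert space that is proper modulo the kernel of the Burau representation. We do not prove that this kernel is trivial, so the paper falls short of a self-contained answer for $B_4$ itself. What it shows is that the kernel is the only possible obstruction.

\subsection*{Background}
Two sources of proper actions on Hilbert spaces are relevant here.
\begin{enumerate}
\item \emph{Walls.} A proper action on a CAT(0) cube complex gives the Haagerup property. This covers right-angled Artin groups and some triangle-free ones \cite{Ha2}. However, $A(3,3,3)$ and $B_4$ are not virtually cocompactly cubulated \cite{HJP,Ha1}.
\item \emph{Linear groups.} Guentner, Higson and Weinberger \cite{GHW} proved the Haagerup property for every countable subgroup of $\GL_2(K)$, where $K$ is any field. They let the group act on one tree or hyperbolic space for each member of a suitable family of absolute values on $K$.
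\end{enumerate}
The second method does not apply directly in dimension three. The Burau representation of $B_4$ takes values in $\GL_3(\Z[t^{\pm1}])$. At $t=0$, or at a real $t>1$, one obtains an action on a building or symmetric space of rank two, and the corresponding groups $\operatorname{SL}_3$ have property (T). Our argument uses only the parameters with $|t|=1$.

\subsection*{Unitary groups over Laurent rings}
Let $\mathcal O$ be the ring of integers of a totally real or CM number field $L$, and let
\[
R=\mathcal O[t_1^{\pm1},\dots,t_k^{\pm1}],\qquad k\ge1 .
\]
We give $R$ the involution that is complex conjugation on $\mathcal O$ and inverts each $t_j$. Let $\T$ be the unit circle. The \emph{parameter space} of $R$ is
\[
\Omega=\{\text{embeddings }L\to\C\}\times\T^k ,
\]
with the product of the uniform and Haar probability measures. Elements of $R$ can be evaluated at points of $\Omega$, and evaluation carries the involution to complex conjugation. For a matrix $J=J^*$ in $M_n(R)$, put
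\[
\U(J)=\{g\in\GL_n(R) : g^*Jg=J\}.
\]

\begin{definition}\label{def:adm}
A Hermitian matrix $J\in M_n(R)$ is \emph{admissible} if $\det J\ne0$ and the following hold:
\begin{itemize}
\item[(R)] for every $\omega\in\Omega$ with $\det J(\omega)\neq0$, the matrix $J(\omega)$ has at most one positive eigenvalue or at most one negative eigenvalue, counted with multiplicity;
\item[(D)] $J(\omega_0)$ is definite for some $\omega_0\in\Omega$.
\end{itemize}
\end{definition}

Condition (R) is automatic when $n\le3$.

\begin{theorem}[=Theorem~\ref{thm:main}]\label{thm:i1}
If $J$ is admissible, then $\U(J)$ has the Haagerup property.
\end{theorem}

\subsection*{Artin groups and braids on four strands}
The Burau representation of an Artin group is recalled in Section~\ref{subsec:burau}. For $B_4=A(2,3,3)$ it is the classical reduced Burau representation.

\begin{theorem}[=Theorem~\ref{thm:burau}]\label{thm:i2}
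The image of $A_\Gamma$ under the Burau representation has the Haagerup property in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is a complete graph, on any number of vertices, and all its labels are equal;
\item $\Gamma$ is a triangle with labels $p,q,r$, and $\frac1p,\frac1q,\frac1r$ satisfy the strict triangle inequalities.
\end{enumerate}
In particular this holds for $A(3,3,3)$ and for $B_4$.
\end{theorem}

Let $P_4\le B_4$ be the pure braid group.

\begin{theorem}[=Theorem~\ref{thm:gassner}]\label{thm:i3}
The image of $P_4$ under the reduced Gassner representation has the Haagerup property.
\end{theorem}

\begin{corollary}[=Corollary~\ref{cor:dich}]\label{cor:i4}
Suppose that the reduced Gassner representation of $P_4$ is faithful. This is the case if the Burau representation of $B_4$ is faithful. Then the following groups have the Haagerup property: $A(3,3,3)$, $A(2,4,4)$, $A(2,3,4)$, $B_4$, $\Aut(F_2)$, and the mapping class group of the five-punctured sphere.
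\end{corollary}

The faithfulness of the Burau representation of $B_4$ is a classical problem. A proof has been announced by Bharathram, Birman and Brendle \cite{BBB}, and their theorem would remove the hypothesis from Corollary~\ref{cor:i4}. We have not verified that proof, and no statement of this paper depends on it.

\subsection*{Comments on the proof}
We regard $g\in\U(J)$ as a matrix-valued function on $\Omega$.
\medskip

\noindent\emph{Step 1.} By (R), at almost every parameter the group either lands in a compact group or acts on a complex hyperbolic space. Averaging over $\Omega$ gives a conditionally negative definite function, the \emph{height}. It controls the mean of $\log^+\|g(\omega)\|$. The rank one input is due to Faraut and Harzallah \cite{FH}. The height need not be proper, since the powers of an element may be uniformly bounded on $\Omega$.
\medskip

\noindent\emph{Step 2.} By (D), on a small cube $B\subset\Omega$ the group acts through the compact group $\U(n)$. Differentiating in the parameter gives a second conditionally negative definite function, the \emph{energy}. The cocycle used here is the one behind the energy representation of gauge groups \cite{AH}. The energy controls the oscillation of $g$ on $B$, and so it takes the place of the valuations of higher rank that we cannot use.
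\medskip

\noindent\emph{Step 3.} An infinite set of bounded energy contains two elements that almost agree on $B$. A nonzero entry of their difference is then very small on $B$. Its Mahler measure is at least $1$, so it must be large elsewhere, and this forces the height to be large. The idea of deducing properness from integrality comes from \cite{GHW}.

\subsection*{On the structure of the paper}
Section~\ref{sec:prelim} collects preliminaries. In Section~\ref{sec:two} we construct the height and the energy, and in Section~\ref{sec:proper} we prove Theorem~\ref{thm:i1}. Section~\ref{sec:artin} contains the proofs of Theorem~\ref{thm:i2}, Theorem~\ref{thm:i3} and Corollary~\ref{cor:i4}. We list some questions in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

For a complex matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. We write $\log^+x=\max(\log x,0)$. The measure of a set $B\subset\Omega$ is denoted by $|B|$.

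\subsection{Conditionally negative definite functions}
A function $\psi\colon G\to[0,\infty)$ on a group is \emph{conditionally negative definite} if $\psi(1)=0$, $\psi(g^{-1})=\psi(g)$, and
\[
\sum_{i,j}c_ic_j\,\psi(g_i^{-1}g_j)\le0
\]
for all $g_1,\dots,g_l\in G$ and all real $c_1,\dots,c_l$ with $\sum c_i=0$. This holds whenever there is a map $\Phi$ from $G$ to a Hilbert space with
\[
\psi(g^{-1}h)=\|\Phi(g)-\Phi(h)\|^2 .
\]
The class of such functions is closed under pulling back by homomorphisms, under sums, and under convergent integrals.

We use the following standard facts; see \cite{CCJJV}. A countable group has the Haagerup property if and only if it carries a conditionally negative definite function $\psi$ which is \emph{proper}, meaning that $\{\psi\le C\}$ is finite for every $C$. The property passes to subgroups, to finite direct products, and from a finite index subgroup to the whole group.

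\subsection{Mahler measure}

\begin{lemma}\label{lem:mahler}
Let $f\in R$ be nonzero. Then $\log|f|$ is integrable on $\Omega$, and
\[
\int_\Omega\log|f|\ge0 .
\]
\end{lemma}

\begin{proof}
Let $F$ be a nonzero Laurent polynomial over $\C$ in $t_1,\dots,t_k$, and let $F_1$ be the coefficient of the highest power of $t_k$ in $F$. Jensen's formula in the variable $t_k$ gives
\[
\int_{\T^k}\log|F|\ge\int_{\T^{k-1}}\log|F_1| .
\]
By induction, $\int_{\T^k}\log|F|\ge\log|c|$ for some nonzero coefficient $c$ of $F$. Since $\log|F|$ is bounded above, it is integrable. This proves the first assertion.

Now take $F=\prod_\sigma f^\sigma$, the product over all embeddings $\sigma\colon L\to\C$. It is nonzero and has coefficients in $\Z$. Hence
\[
[L:\mathbb Q]\int_\Omega\log|f|=\int_{\T^k}\log|F|\ge0 .\qedhere
\]
\end{proof}

In particular, a nonzero element of $R$ vanishes only on a null subset of $\Omega$.

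\subsection{Groups of rank one}
Let $n\ge2$. Index the coordinates of $\C^n$ by $0,\dots,n-1$, and let $E=\operatorname{diag}(1,-1,\dots,-1)$. The group $\U(E)$ consists of the complex matrices with $g^*Eg=E$. The first assertion below is from \cite{FH}. We include the short proof.

\begin{lemma}\label{lem:rankone}
The function $g\mapsto\log|g_{00}|$ is conditionally negative definite on $\U(E)$. Moreover,
\[
\|g\|\le\sqrt{n+4}\,|g_{00}|\qquad\text{for all }g\in\U(E).
\]
\end{lemma}

\begin{proof}
Write $ge_0=g_{00}\cdot(1,z_g)$ with $z_g\in\C^{n-1}$. Then $|g_{00}|^2(1-|z_g|^2)=1$, so $|z_g|<1$ and $|g_{00}|\ge1$. For $g,h\in\U(E)$ we have
\[
(g^{-1}h)_{00}=(ge_0)^*E(he_0)=\overline{g_{00}}\,h_{00}\,(1-z_g^*z_h).
\]
Expanding the logarithms in power series, we obtain
\begin{align*}
\log|(g^{-1}h)_{00}|
&=\log|1-z_g^*z_h|-\tfrac12\log(1-|z_g|^2)-\tfrac12\log(1-|z_h|^2)\\
&=\sum_{j\ge1}\frac1{2j}\,\bigl\|z_g^{\otimes j}-z_h^{\otimes j}\bigr\|^2 .
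\end{align*}
The last expression is a squared distance in a Hilbert space, which proves the first assertion.

The relations $g^*Eg=E$ and $gEg^*=E$ give
\[
\sum_{i>0}|g_{i0}|^2=\sum_{j>0}|g_{0j}|^2=|g_{00}|^2-1,
\qquad
\sum_{i>0}|g_{ij}|^2=1+|g_{0j}|^2\quad(j>0).
\]
Therefore $\|g\|^2\le\|g\|_{\HS}^2=4|g_{00}|^2+n-4\le(n+4)|g_{00}|^2$.
\end{proof}

\section{Two functions on the unitary group}\label{sec:two}

Throughout this section $J\in M_n(R)$ is admissible.

\subsection{The height}
Let $\Omega'=\{\omega:\det J(\omega)\ne0\}$. This is an open set of full measure, and the signature of $J(\omega)$ is locally constant on it. For $\omega\in\Omega'$ we define a function $\lambda_\omega$ on $\U(J)$ as follows.

If $J(\omega)$ is definite, set $\lambda_\omega=0$. Otherwise, by (R), there is a sign $\epsilon$ such that $\epsilon J(\omega)$ has exactly one positive eigenvalue. If both signs work we take $\epsilon=+1$. Let $\xi_\omega$ be a unit eigenvector for this eigenvalue, and set
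\[
\lambda_\omega(g)=\log\bigl|\xi_\omega^*\,g(\omega)\,\xi_\omega\bigr| .
\]
The eigenvalue is simple, so $\lambda_\omega(g)$ is well defined and depends continuously on $\omega\in\Omega'$.

Let $\kappa(\omega)=\|J(\omega)\|\,\|J(\omega)^{-1}\|$. Note that $\kappa\ge1$.

\begin{lemma}\label{lem:local}
For each $\omega\in\Omega'$ the function $\lambda_\omega$ is conditionally negative definite on $\U(J)$. For every $g\in\U(J)$,
\[
0\le\lambda_\omega(g)\le\log^+\|g(\omega)\|\le\lambda_\omega(g)+\tfrac12\log\bigl((n+4)\kappa(\omega)\bigr).
\]
\end{lemma}

\begin{proof}
Let $|J(\omega)|$ be the positive square root of $J(\omega)^2$, and let $S=V|J(\omega)|^{1/2}$, where $V$ is a unitary matrix. Then $\|S\|\,\|S^{-1}\|=\kappa(\omega)^{1/2}$, so
\begin{equation}\label{eq:conj}
\|g(\omega)\|\le\kappa(\omega)^{1/2}\,\|Sg(\omega)S^{-1}\| .
\end{equation}

If $J(\omega)$ is definite, then $Sg(\omega)S^{-1}$ is unitary, and the lemma follows from \eqref{eq:conj}.

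Otherwise choose $V$ so that it diagonalizes $J(\omega)$ and $V\xi_\omega=e_0$. Then $S^*ES=\epsilon J(\omega)$. Thus $g\mapsto Sg(\omega)S^{-1}$ is a homomorphism from $\U(J)$ to $\U(E)$. Since $\xi_\omega$ is an eigenvector of $|J(\omega)|$, we have
\[
\bigl(Sg(\omega)S^{-1}\bigr)_{00}=\xi_\omega^*\,g(\omega)\,\xi_\omega .
\]
By Lemma~\ref{lem:rankone}, the function $\lambda_\omega$ is conditionally negative definite, and in particular non-negative. The second inequality is clear from the definition. The third follows from Lemma~\ref{lem:rankone} and \eqref{eq:conj}.
\end{proof}

\begin{definition}
The \emph{height} of $g\in\U(J)$ is
\[
h(g)=\int_{\Omega'}\lambda_\omega(g)\,d\omega .
\]
\end{definition}

\begin{prop}\label{prop:height}
The height is finite and conditionally negative definite. There is a constant $C_J$ such that for all $g\in\U(J)$,
\[
\int_\Omega\log^+\|g(\omega)\|\,d\omega\le h(g)+C_J .
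\]
\end{prop}

\begin{proof}
For fixed $g$, the function $\|g(\omega)\|$ is bounded on the compact space $\Omega$. So $h(g)<\infty$ by Lemma~\ref{lem:local}, and $h$ is an integral of conditionally negative definite functions.

The determinant is the product of the eigenvalues, so
\[
\kappa(\omega)\le\frac{\|J(\omega)\|^n}{|\det J(\omega)|} .
\]
By Lemma~\ref{lem:mahler} applied to $\det J$, the function $\log\kappa$ is integrable. It remains to integrate the last inequality of Lemma~\ref{lem:local}.
\end{proof}

\subsection{The energy}
Replacing $J$ by $-J$ does not change $\U(J)$. So, for the construction below, we may assume by (D) that $J$ is positive definite on a small closed cube $B\subset\Omega$ centered at $\omega_0$. Let $\theta_1,\dots,\theta_k$ be the angle coordinates on $B$, and write $\partial_j=\partial/\partial\theta_j$.

For $g\in\U(J)$ define
\[
u_g(\omega)=J(\omega)^{1/2}\,g(\omega)\,J(\omega)^{-1/2},\qquad\omega\in B .
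\]
This is a smooth map $B\to\U(n)$, and $u_{gg'}=u_gu_{g'}$.

\begin{definition}
The \emph{energy} of $g\in\U(J)$ is
\[
e(g)=\int_B\sum_{j=1}^k\|\partial_ju_g\|_{\HS}^2\,d\omega .
\]
\end{definition}

\begin{prop}\label{prop:energy}
The energy is conditionally negative definite. For every $C$, the set of restrictions
\[
\{g|_B : g\in\U(J),\ e(g)\le C\}
\]
is relatively compact in $L^2(B,M_n(\C))$.
\end{prop}

\begin{proof}
Let $\mathcal H=L^2(B,M_n(\C))^k$, with the Hilbert--Schmidt norm on matrices. Since $u_g$ is unitary at every point, pointwise conjugation by $u_g$ defines a unitary representation $\pi$ of $\U(J)$ on $\mathcal H$. Put
\[
b(g)=\bigl((\partial_ju_g)\,u_g^{-1}\bigr)_{j=1}^k\in\mathcal H .
\]
The Leibniz rule gives $b(gg')=b(g)+\pi(g)b(g')$, and clearly $\|b(g)\|^2=e(g)$. Hence
\[
e(g^{-1}g')=\|b(g)-b(g')\|^2 ,
\]
which proves the first assertion.

The maps $u_g$ with $e(g)\le C$ are uniformly bounded, and their first derivatives are bounded in $L^2$. By Rellich's theorem they form a relatively compact subset of $L^2(B,M_n(\C))$. Finally, $g|_B=J^{-1/2}u_gJ^{1/2}$, and $J^{\pm1/2}$ are bounded on $B$.
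\end{proof}

\section{Properness}\label{sec:proper}

The next lemma says that two distinct matrices of bounded height cannot be close on $B$.

\begin{lemma}\label{lem:sep}
Let $J$ and $B$ be as in Section~\ref{sec:two}. For any distinct $g,g'\in\U(J)$,
\[
\int_B\|g-g'\|_{\HS}^2\,d\omega\ \ge\ |B|\,\exp\Bigl(-\frac{2\bigl(h(g)+h(g')+2C_J+\log2\bigr)}{|B|}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $f\in R$ be a nonzero entry of $g-g'$. At every point of $\Omega$,
\[
\log^+|f|\le\log2+\log^+\|g\|+\log^+\|g'\| .
\]
Put $M=h(g)+h(g')+2C_J+\log2$. Proposition~\ref{prop:height} gives $\int_\Omega\log^+|f|\le M$. Hence, by Lemma~\ref{lem:mahler},
\[
0\le\int_\Omega\log|f|=\int_B\log|f|+\int_{\Omega\setminus B}\log|f|\le\int_B\log|f|+M .
\]
By concavity of the logarithm,
\[
\log\Bigl(\frac1{|B|}\int_B|f|^2\Bigr)\ge\frac2{|B|}\int_B\log|f|\ge-\frac{2M}{|B|} .
\]
Since $|f|\le\|g-g'\|_{\HS}$, the lemma follows.
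\end{proof}

\begin{theorem}\label{thm:main}
Let $J$ be admissible. Then $h+e$ is a proper conditionally negative definite function on $\U(J)$. Consequently $\U(J)$ and all of its subgroups have the Haagerup property.
\end{theorem}

\begin{proof}
The group $\U(J)$ is countable, and $h+e$ is conditionally negative definite by Proposition~\ref{prop:height} and Proposition~\ref{prop:energy}.

Fix $C$ and let $Y=\{g:h(g)+e(g)\le C\}$. Both $h$ and $e$ are non-negative, so both are at most $C$ on $Y$. By Lemma~\ref{lem:sep}, there is $\delta>0$ such that the restrictions to $B$ of any two distinct elements of $Y$ are at distance at least $\delta$ in $L^2(B,M_n(\C))$. By Proposition~\ref{prop:energy}, these restrictions form a relatively compact set. Hence $Y$ is finite.
\end{proof}

\begin{remark}
Condition (R) cannot be dropped. Let $\mathcal O=\Z[\sqrt2]$ and
\[
J=\operatorname{diag}(1,1,1,-\sqrt2,-\sqrt2).
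\]
Then (D) holds. The constant matrices in $\U(J)$ form a lattice in $\operatorname{O}(3,2)$, which is an infinite group with property (T).
\end{remark}

\section{Applications to Artin groups}\label{sec:artin}

\subsection{Burau representations}\label{subsec:burau}
Let $\Gamma$ be a complete labeled graph with $n$ vertices. Let $A$ be the symmetric $n\times n$ matrix with zero diagonal and with
\[
A_{ab}=2\cos(\pi/m_{ab})\qquad(a\ne b).
\]
Its entries are algebraic integers. They generate a totally real field $L$, with ring of integers $\mathcal O$. Put $R=\mathcal O[v^{\pm1}]$ and
\[
J_\Gamma=(v+v^{-1})I-A .
\]
This matrix is Hermitian, and its determinant is nonzero because the coefficient of $v^n$ is $1$. For a vertex $a$ and for $x\in R^n$, set
\[
\rho(a)x=x-v\,(J_\Gamma x)_a\,e_a .
\]
These matrices satisfy the Artin relations and define the \emph{Burau representation} $\rho\colon A_\Gamma\to\GL_n(R)$. It is the reflection representation of the Hecke algebra \cite{CIK}; see also \cite{Sq2}. For $B_4=A(2,3,3)$ it is equivalent to the reduced Burau representation in the variable $t=v^2$.

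The following is Squier's unitarity \cite{Sq1,Sq2}.

\begin{lemma}\label{lem:squier}
We have $\rho(A_\Gamma)\le\U(J_\Gamma)$.
\end{lemma}

\begin{proof}
For $x,y\in R^n$ put $\alpha=(J_\Gamma x)_a$ and $\beta=(J_\Gamma y)_a$. Then
\[
(\rho(a)y)^*J_\Gamma(\rho(a)x)
=y^*J_\Gamma x-(v+v^{-1})\bar\beta\alpha+(J_\Gamma)_{aa}\bar\beta\alpha
=y^*J_\Gamma x .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:burau}
The group $\rho(A_\Gamma)$ has the Haagerup property in each of the following cases:
\begin{enumerate}
\item all labels of the complete graph $\Gamma$ are equal;
\item $\Gamma$ is a triangle with labels $p,q,r$, and $\frac1p,\frac1q,\frac1r$ satisfy the strict triangle inequalities.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:squier} and Theorem~\ref{thm:main}, it suffices to check that $J_\Gamma$ is admissible. In both cases we verify (D) at $v=-1$, with the given embedding of $L$. There $J_\Gamma=-(2I+A)$, so we must show that $2I+A$ is positive definite.

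(1) Let $c=2\cos(\pi/m)$, where $m$ is the common label. For any embedding $\sigma$ of $L$, the matrix $A^\sigma$ has the eigenvalue $-\sigma(c)$ with multiplicity at least $n-1$. So at every point of $\Omega$, at least $n-1$ eigenvalues of $J_\Gamma$ coincide. This gives (R). The eigenvalues of $2I+A$ are $2-c$ and $2+(n-1)c$. They are positive because $0\le c<2$, and this gives (D).

(2) Here $n=3$, so (R) holds. The numbers $\pi/p,\pi/q,\pi/r$ satisfy the strict triangle inequalities and have sum less than $2\pi$. Hence they are the side lengths of a non-degenerate spherical triangle. The matrix $\frac12(2I+A)$ is the Gram matrix of its vertices, so it is positive definite.
\end{proof}

\subsection{The Gassner representation}
Now let $R=\Z[i][t_1^{\pm1},\dots,t_4^{\pm1}]$. We follow the description of the Gassner representation and of its invariant form given by Bar-Natan \cite{BN}.

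For $1\le j\le3$, let $U_j(x)$ be the $4\times4$ matrix that agrees with the identity except for the block
\[
\begin{pmatrix}1-x&1\\ x&0\end{pmatrix}
\]
in rows and columns $j,j+1$. Label the strands of a pure braid by $t_1,\dots,t_4$. To a positive or negative crossing in position $j$ assign $U_j(x)$ or $U_j(x)^{-1}$ respectively, where $x$ is the label of the over-strand. The product of these matrices is the \emph{Gassner matrix} of the braid.

The columns of $U_j(x)$ sum to $1$. Hence the Gassner matrices preserve the submodule
\[
M=\{x\in R^4:x_1+x_2+x_3+x_4=0\},
\]
which is free with basis $e_j-e_{j+1}$, $1\le j\le 3$. The action on $M$ is the \emph{reduced Gassner representation} $\gamma\colon P_4\to\GL_3(R)$. Setting all $t_j$ equal to $t$ gives the reduced Burau representation. So $\ker\gamma$ is contained in the Burau kernel of $B_4$.

\begin{lemma}\label{lem:gform}
There is an admissible $J\in M_3(R)$ with $\gamma(P_4)\le\U(J)$.
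\end{lemma}

\begin{proof}
Let $\mathbf x=(x_1,\dots,x_4)$ be an ordering of $t_1,\dots,t_4$. Let $\Theta(\mathbf x)$ be the lower triangular matrix with diagonal entries $(1-x_j)^{-1}$ and with all entries below the diagonal equal to $1$. Direct multiplication gives
\[
\begin{pmatrix}1-x^{-1}&x^{-1}\\ 1&0\end{pmatrix}
\begin{pmatrix}\frac1{1-x}&0\\ 1&\frac1{1-y}\end{pmatrix}
\begin{pmatrix}1-x&1\\ x&0\end{pmatrix}
=\begin{pmatrix}\frac1{1-y}&0\\ 1&\frac1{1-x}\end{pmatrix}.
\]
Together with the fact that the columns of $U_j$ sum to $1$, this shows that
\[
U_j(x_j)^*\,\Theta(\mathbf x)\,U_j(x_j)=\Theta(\mathbf x'),
\]
where $\mathbf x'$ is obtained from $\mathbf x$ by exchanging $x_j$ and $x_{j+1}$. Along a pure braid the ordering returns to its initial value. Thus every Gassner matrix preserves the sesquilinear form $\Theta=\Theta(t_1,\dots,t_4)$, and therefore also $\Theta^*$. So it preserves the Hermitian form
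\[
\Psi=\Bigl(\prod_{j=1}^4(1-t_j)(1-t_j^{-1})\Bigr)\cdot i\,(\Theta-\Theta^*)\in M_4(R).
\]

Evaluate at $t_1=\dots=t_4=e^{i\theta}$. The diagonal entries of $i(\Theta-\Theta^*)$ become $-\cot(\theta/2)$, and the other entries have modulus $1$. Hence $\Psi$ is negative definite there when $\theta>0$ is small.

Let $J$ be the Gram matrix of $\Psi$ on the above basis of $M$. It is definite at the same point. So $\det J\ne0$ and (D) holds. Condition (R) holds because $J$ has size $3$.
\end{proof}

\begin{theorem}\label{thm:gassner}
The group $\gamma(P_4)$ has the Haagerup property. Hence there is a conditionally negative definite function on $P_4$ whose sublevel sets are finite unions of cosets of $\ker\gamma$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} to the form of Lemma~\ref{lem:gform}, and pull back $h+e$ by $\gamma$.
\end{proof}

\subsection{Passing from the image to the group}
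Let $\Mod(S_{0,5})$ be the mapping class group of the five-punctured sphere. For a group $G$, let $Z(G)$ be its center. We use the following published facts.
\begin{enumerate}
\item The groups $A(3,3,3)$ and $A(2,4,4)$, and the quotients of $B_4$ and of $A(2,3,4)$ by their centers, are isomorphic to finite index subgroups of $\Mod(S_{0,5})$ \cite{CC}.
\item The group $\Aut(F_2)$ has a subgroup of index two isomorphic to $B_4/Z(B_4)$ \cite{DFG}.
\item We have $P_4\cong P_4/Z(P_4)\times\Z$, and $P_4/Z(P_4)$ is the pure mapping class group of the five-punctured sphere \cite[Section 9.3]{FM}.
\end{enumerate}

\begin{corollary}\label{cor:dich}
Suppose that $\gamma$ is faithful. Then $A(3,3,3)$, $A(2,4,4)$, $A(2,3,4)$, $B_4$, $\Aut(F_2)$ and $\Mod(S_{0,5})$ have the Haagerup property. The hypothesis holds if the Burau representation of $B_4$ is faithful.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:gassner}, the group $P_4$ has the Haagerup property. So does $B_4$, which contains $P_4$ with finite index. By (3), so does a finite index subgroup of $\Mod(S_{0,5})$, and therefore $\Mod(S_{0,5})$ itself. Now (1) and (2) give the property for $A(3,3,3)$, $A(2,4,4)$ and $\Aut(F_2)$.

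Let $G=A(2,3,4)$. Its center is infinite cyclic, generated by a non-trivial positive word. So the quotient map and the exponent sum together embed $G$ in $G/Z(G)\times\Z$. This product has the Haagerup property by (1).

The last sentence of the statement holds because $\ker\gamma$ lies in the Burau kernel.
\end{proof}

\section{Ending remarks and open questions}\label{sec:end}

Corollary~\ref{cor:dich} needs only the faithfulness of the Gassner representation, which is formally weaker than that of the Burau representation. By Theorem~\ref{thm:main}, any faithful representation of a finite index subgroup of $\Mod(S_{0,5})$ that preserves an admissible form would serve equally well.

\begin{question}
Can the Haagerup property of $A(3,3,3)$ be proved without a faithful representation of this kind?
\end{question}

For braid groups on five or more strands the method fails in two ways. The Burau representation has a kernel \cite{Bi}. In addition, its invariant form has at least two positive and two negative eigenvalues on some arc of the unit circle, so (R) fails. For complete graphs with equal labels the second difficulty never occurs, by Theorem~\ref{thm:burau}.

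\begin{question}
For which $n$ and $m$ is the Burau representation faithful on the Artin group of the complete graph with $n$ vertices and all labels $m$? Each such group has the Haagerup property.
\end{question}

Finally, we do not know whether hypothesis (D) is necessary.

\begin{question}
Let $R=\Z[t^{\pm1}]$ and $J=\operatorname{diag}(1,1,-1)$. Does $\U(J)$ have the Haagerup property?
\end{question}

\end{document}
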